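\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=20mm]{geometry}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\title{\bf Expanding clusters of normalized ground states for Schr\"odinger
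equations with logarithmic or power nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe solutions of
\[
i\partial_tu+\Delta u+f(u)=0\quad\text{in }\R\times\R^N
\]
which split into $\ell$ copies of the ground state and carry exactly the
energy of these copies. Here $N\ge1$ and $\ell\ge2$ are arbitrary, and $f$ is
the logarithmic nonlinearity or any $L^2$-subcritical power. Such a cluster
issues from every well separated configuration of peaks whose phases differ
by less than $\pi/2$. Moreover, all clusters satisfying this phase condition
at infinity obey one law. The least distance between the peaks grows like
$\sqrt{8\log t}$ in the logarithmic case and like $2\log t$ in the power case,
and the rescaled positions converge to a packing of equal balls which is
critical for the second moment. Every strictly locally optimal packing occurs
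as such a limit. No symmetry is imposed. In contrast with the kink clusters of
Jendrej and Lawrie \cite{JL}, the peaks can exchange mass, so that the energy
is not coercive. We overcome this by a convexity property of the phases.
\end{abstract}

\section{Introduction and main results}

We consider the long time behavior of multi-peak solutions of
\begin{equation}\label{nls}
i\partial_tu+\Delta u+f(u)=0,\qquad (t,x)\in\R\times\R^N,
\end{equation}
where $N\ge1$ and $f$ is one of the following nonlinearities:
\begin{itemize}
\item[(Log)] $f(u)=u\log|u|^2+Nu$;
\item[(Pow)] $f(u)=|u|^{q-2}u-u$, with $2<q<2+4/N$.
\end{itemize}
The linear terms can be removed by a time dependent phase. They are included
so that the ground state $Q$, the positive radial solution of
$-\Delta Q=f(Q)$, is static. In case (Log), $Q=\ee^{-|x|^2/2}$ is the Gausson.
We set $\kappa=2$ in case (Log) and $\kappa=1$ in case (Pow). The energy is
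\[
J(u)=\frac12\int|\nabla u|^2-\int F(u),\qquad F(u)=\int_0^{|u|}f(\tau)\rd\tau,
\]
defined on $X=\{u\in H^1(\R^N,\mathbb C): F(u)\in L^1\}$. Each initial value in
$X$ gives a unique solution in $C(\R,X)$, with constant mass and energy.
Convergence of initial values in $L^2$ implies convergence of the solutions in
$L^2$, locally uniformly in time. See \cite{CH,Ts} and
\cite[Chapters 4 and 9]{C}.

The function $Q$ minimizes $J$ among functions of the same mass
\cite{CL,C83}. Write $E_\alpha$ for the least energy at mass $\alpha$. For
$\alpha=\ell|Q|_2^2$, the energy of $\ell$ infinitely distant peaks is
$\ell J(Q)=\ell E_{\alpha/\ell}$. This is the limiting level at which C.~Zhang
and X.~Zhang \cite{ZZ} find normalized standing clusters for nonlinearities of
logarithmic type. As in \cite{KW,BT}, their peaks attract each other and are
held apart by a potential with a local maximum. Without a potential, a
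positive standing wave has only one peak. The attraction can then be balanced
only by inertia, and one is led to ask which slowly expanding clusters exist at
this level and what shapes they take.

Multi-solitons with distinct velocities were constructed in \cite{Me,MM} for
powers and in \cite{Fe,Be} for logarithmic nonlinearities. Their peaks move
almost freely. When the velocities coincide, the interaction determines the
motion and much less is known. The integrable cubic equation on the line has
explicit multiple pole solutions \cite{Ol}. For the planar cubic equation,
Martel and Rapha\"el \cite{MR} constructed strongly interacting bubbles on a
regular polygon. The result closest to ours is due to Nguyen \cite{Ng}. For
powers other than the $L^2$-critical one, he obtained an even solution with
two peaks at distance $(2+o(1))\log t$, and he noted that regular polygons can
be treated likewise. These constructions use symmetry to keep all masses and
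phases equal. We know of no published result on Gaussons with equal
velocities for infinite time.

For scalar fields on the line, Jendrej and Lawrie \cite{JL} determined the
asymptotics of all kink clusters and constructed a cluster from any well
separated initial positions. This parallels a theorem of Maderna and
Venturelli \cite{MV} on parabolic motions in celestial mechanics. We also refer
to \cite{CMY,CD,Is} for the damped Klein--Gordon equation on the line, under
symmetry, or with few solitons, and to \cite{KMR,Wu} for the Hartree equation.

Our aim is to obtain both existence from arbitrary positions and the
asymptotic shape for \eqref{nls}, in every dimension. For
$z=(\theta,p)\in\R^\ell\times(\R^N)^\ell$, $\ell\ge2$, set
\[
R(z)=\sum_{j=1}^\ell \ee^{i\theta_j}Q(\cdot-p_j),\qquad
\xi(p)=\min_{j\ne k}|p_j-p_k|,\qquad \osc\theta=\max_{j,k}|\theta_j-\theta_k|.
\]

\begin{definition}
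A solution $u$ is an \emph{$\ell$-cluster} if $J(u)\le\ell J(Q)$ and there are
$z(t)=(\theta(t),p(t))$ such that $\xi(p(t))\to\infty$ and
$|u(t)-R(z(t))|_2\to0$ as $t\to+\infty$. It is \emph{coherent} if $z(t)$ can be
chosen with $\limsup_{t\to+\infty}\osc\theta(t)<\pi/2$.
\end{definition}

Coherence says that any two peaks attract each other. In the theorems below,
$z(t)$ denotes the $C^1$ parameters fixed by the orthogonality conditions
\eqref{orth}.

\begin{theorem}\label{th1}
Assume {\rm(Log)} or {\rm(Pow)}, and let $0\le\beta_0<\pi/2$. There are
$\xi_0,C>0$ with the following property. For every $z^0=(\theta^0,p^0)$ with
$\xi(p^0)\ge\xi_0$ and $\osc\theta^0\le\beta_0$, equation \eqref{nls} has a
coherent $\ell$-cluster such that $z(0)=z^0$ and
\[
\|u(t)-R(z(t))\|_{H^1}\le \frac{C}{t+\ee^{\xi(p^0)^\kappa/10}}
\qquad\text{for all }t\ge0 .
\]
\end{theorem}

To describe the shape, consider the packings of $\ell$ balls of unit diameter
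and their second moment,
\[
\mathcal P=\{b\in(\R^N)^\ell:\xi(b)\ge1\},\qquad I(b)=\frac12\sum_j|b_j|^2 .
\]
We call $b\in\mathcal P$ \emph{balanced} if there are
$\lambda_{jk}=\lambda_{kj}\ge0$, vanishing unless $|b_j-b_k|=1$, with
\begin{equation}\label{bal}
b_j=\sum_{k\ne j}\lambda_{jk}(b_j-b_k),\qquad j=1,\dots,\ell .
\end{equation}
These are the critical points of $I$ on $\mathcal P$. Minimizing $I$ is a
classical packing problem \cite{GS}; see \cite{BBK} for similar balance
conditions. We set
\[
L(t)=\begin{cases}(8\log t+6\log\log t)^{1/2}&\text{in case (Log)},\\
2\log t-\frac{N-1}2\log\log t&\text{in case (Pow)}.\end{cases}
\]

\begin{theorem}\label{th2}
Assume {\rm(Log)} or {\rm(Pow)}, and let $u$ be any coherent $\ell$-cluster.
Then $J(u)=\ell J(Q)$, and as $t\to+\infty$:
\begin{enumerate}
\item $\|u(t)-R(z(t))\|_{H^1}=O(1/t)$ and $\xi(p(t))=L(t)+O(L(t)^{1-\kappa})$;
\item $p(t)/L(t)$ converges to a balanced packing $b$;
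\item each $\theta_j(t)$ has a limit $\theta_j^\infty$, and the multipliers in
\eqref{bal} can be chosen so that $\lambda_{jk}=0$ whenever
$\theta_j^\infty\ne\theta_k^\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th3}
Assume {\rm(Log)} or {\rm(Pow)}. Every local minimizer of $I$ on $\mathcal P$
which is strict modulo $O(N)$ is the limit of $p(t)/L(t)$ for some coherent
$\ell$-cluster. So is at least one global minimizer.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item If $N=1$, summing \eqref{bal} over the $k$ leftmost points shows that all
neighbors touch and have a positive multiplier. So the peaks become equally
spaced to leading order, and all phases have the same limit. If $\ell\le N+1$,
the identity $2\ell I(b)=|\sum_jb_j|^2+\sum_{j<k}|b_j-b_k|^2$ shows that the
centered regular simplex is the only global minimizer.
\item We do not prove that the solution in Theorem \ref{th1} is unique, nor
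that every balanced packing occurs. Clusters which are not coherent are not
treated.
\end{enumerate}
\end{remark}

There are three difficulties. First, $E_\alpha$ is strictly concave. Moving
mass from one peak to another therefore lowers the energy, and the
conservation laws do not bound the distance from $u$ to $R(z)$. We show that
the same concavity makes the sum of the $k$ largest phases an almost convex
function of time. Thus coherence propagates from one end of a time interval
when the cluster is at rest at the other end. Coherence in turn bounds the
exchange of mass. Second, in case (Log) the energy is not $C^2$, and the
interaction takes place where $f$ is singular. We compute it on the Voronoi
cells of the peaks. This gives an asymptotic formula, with arbitrary phases,
for the interaction estimated in \cite[Proposition 3.5]{ZZ}. Third, for $N\ge2$
the peaks may change neighbors, and there is no explicit solution to perturb.
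Our estimates are independent of the configuration, which permits a degree
argument. The second moment of $p(t)/L(t)$ turns out to be almost decreasing,
and the \L ojasiewicz inequality \cite{Lo} then gives convergence.

Several tools are borrowed. The formal equations for interacting pulses go
back at least to \cite{GO}. Correcting momenta by localized quadratic terms is
done in \cite{JKL,JL}; see also \cite{MR,Ng}. The compactness argument for
backward solutions comes from \cite{Me,MM}. Ordered partial sums are used for
first order consensus systems in \cite{HT}.

\begin{notation}
We write $|\cdot|_r$ for the $L^r$ norm and $\|\cdot\|$ for the $H^1$ norm. For
complex numbers, $v\cdot w=\operatorname{Re}(v\bar w)$, and
$\la v,w\ra=\int v\cdot w$. The real differential of $f$ is $Df$. A sum over
$e$ runs over pairs $j<k$, with $r_e(p)=|p_j-p_k|$ and
$\theta_e=\theta_j-\theta_k$. For a vector in $\R^\ell$, a bar denotes its
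projection onto $\R(1,\dots,1)$. The constants $C,c>0$, and those implied by
$\lesssim$ and $\approx$, do not depend on the solution or the time interval.
The letter $\gamma\in(0,\frac12]$ denotes a small exponent depending only on
$N$ and $f$.
\end{notation}

\section{Preliminaries}

In case (Log) we set $q=2+\min\{1,4/N\}$; there it serves only as an exponent
in estimates. In both cases let $\sigma=\min\{1,q-2\}$. By the
Gagliardo--Nirenberg inequality,
\begin{equation}\label{GN}
\int\big(|g|^{2+\sigma}+|g|^q\big)\lesssim|g|_2^\sigma\|g\|^2
\qquad\text{if }|g|_2\le1 .
\end{equation}

\subsection{Decomposition of solutions}

Let $T_0=i$ and $T_a=-\partial_a$ for $1\le a\le N$. Let $\cL=-\Delta-Df(Q)$.
Set $Z_a=ix_aQ/2$ for $a\ge1$. Set $Z_0=Q/2$ in case (Log), and
$Z_0=Q/(q-2)+x\cdot\nabla Q/2$ in case (Pow). Direct computation and parity
give, for $0\le a,a'\le N$,
\begin{equation}\label{alg}
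\cL T_aQ=0,\quad \cL Z_a=iT_aQ,\quad \la Z_a,iT_{a'}Q\ra=\mu_a\delta_{aa'},\quad
\la Z_a,iZ_{a'}\ra=\la T_aQ,iT_{a'}Q\ra=0 .
\end{equation}
Here $\mu_a=\mu:=|Q|_2^2/4$ for $a\ge1$, and $-\mu_0=\nu:=\la Z_0,Q\ra>0$. The
sign of $\mu_0$ expresses the concavity of $E_\alpha$. We shall use
\begin{equation}\label{wein}
\la\cL h,h\ra\ge c\|h\|^2-C\la h,Q\ra^2-C\sum_a\la h,iZ_a\ra^2 .
\end{equation}
In case (Pow) this is Weinstein's inequality for $h\in H^1$; see \cite{We} and
\cite[(1.15)]{Ng}. In case (Log) we need it only for compactly supported $h$.
It then follows from the spectrum of the harmonic oscillator, since $\cL$ acts
as $-\Delta+|x|^2-N-2$ on real parts and as $-\Delta+|x|^2-N$ on imaginary
parts.

Write $z_{j,0}=\theta_j$, and $z_{j,a}$ for the components of $p_j$. Let $Q_j$,
$Z_{j,a}$ and $\cL_j$ be obtained from $Q$, $Z_a$ and $\cL$ by the translation
$p_j$ and the phase $\theta_j$. Thus $\partial Q_j/\partial z_{j,a}=T_aQ_j$. We
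impose on $g=u-R(z)$ the conditions
\begin{equation}\label{orth}
\la g,iZ_{j,a}\ra=0,\qquad 1\le j\le\ell,\quad 0\le a\le N .
\end{equation}
When $\xi=\xi(p)$ is large and $\e:=|g|_2$ is small, the Jacobian of
\eqref{orth} in $z$ is close to $\operatorname{diag}(\mu_a)$. Hence, if $u$ is
close in $L^2$ to $R(\tilde z)$ and $\xi(\tilde p)$ is large, \eqref{orth} has a
unique solution $z$ in a fixed ball about $\tilde z$. It is a $C^1$ function of
$u\in L^2$, and $|z-\tilde z|\lesssim|u-R(\tilde z)|_2$.

We say that a solution is \emph{decomposed} on an interval if there is a
continuous $z(t)$ with \eqref{orth}, $\xi>\xi_*$ and $\e<\e_*$. Here $\xi_*$ is
large and $\e_*$ is small. By \eqref{nls}, $z$ is then $C^1$. Two sums $R(z)$
with large $\xi$ which are close in $L^2$ have close parameters, up to
permutations and multiples of $2\pi$ in the phases. Thus every cluster is
decomposed for large $t$. If it is coherent, then
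$\limsup\osc\theta<\pi/2$ after adding constant multiples of $2\pi$ to the
phases.

\subsection{Interaction and energy estimates}

Define
\[
\Psi(r)=\pi^{\frac{N-1}2}r\ee^{-r^2/4}\ \text{ in case (Log)},\qquad
\Psi(|y|)=\int Q^{q-1}(x)Q(x-y)\rd x\ \text{ in case (Pow)}.
\]
In case (Pow), both $Q(r)$ and $-Q'(r)$ equal
$c_Qr^{-(N-1)/2}\ee^{-r}(1+O(1/r))$. This gives the standard relations
$\Psi(r)\approx r^{-(N-1)/2}\ee^{-r}$ and $\Psi'=-\Psi\,(1+O(1/r))$; see
\cite[(1.12) and the proof of Lemma 2]{Ng}. With $\Psi_e=\Psi(r_e(p))$, set
\[
U=\sum_e\Psi_e,\qquad W(z)=\sum_e\Psi_e\cos\theta_e,\qquad K=\xi^{\kappa-1}.
\]
In both cases $\Psi'<0$ for large $r$, $U\approx\Psi(\xi)$, and
$\sum_e|\Psi'(r_e)|\approx KU$. Scalar products of the functions $Q_j$,
$T_aQ_j$, $T_aT_{a'}Q_j$, $Z_{j,a}$ with such functions at another peak are
$O(U^{3/4})$.

Let $D(x)=\min_j|x-p_j|$ and $m(x)=\max_j|Q_j(x)|$. Let
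$\Phi=|g|^2\log^+\big((m+|g|)^{-2}\big)$ in case (Log), and $\Phi=0$ in case
(Pow). We use the quantities
\[
\cE=\|g\|^2+\int\Phi,\qquad \rho^2=U+\cE,\qquad
\cN=\int_{D\ge\xi/20}\big(|\nabla g|^2+|g|^2\big),\qquad
\delta=\xi^{-1/\kappa}+\frac1{|\log\e|}.
\]
Note that $U^\gamma+\e^\gamma\lesssim\delta^2$. Fix a smooth $\chi$ with
$0\le\chi\le1$, $\chi=1$ on $B(0,\frac1{20})$ and
$\supp\chi\subset B(0,\frac1{10})$. Put
\[
\chi_j=\chi\Big(\frac{\cdot-p_j}\xi\Big),\qquad
\cR_j=f(u)-f(Q_j)-Df(Q_j)(u-Q_j).
\]
The next proposition is proved in the Appendix.

\begin{proposition}\label{inter}
Let $u=R(z)+g\in X$ with $\xi>\xi_*$ and $\e<\e_*$.
\begin{enumerate}
\item $|J(R)-\ell J(Q)+W|+|J'(R)|_2^2\lesssim\xi^{-2/\kappa}U$, where
$J'(R)=-\Delta R-f(R)$.
\item If $\rho\le1$, then $\int|\cR_j||Z_{j,a}|\lesssim\rho^{1+\gamma}$ and
\[
\Big|\int(1-\chi_j)\cR_j\cdot T_aQ_j-\frac{\partial W}{\partial z_{j,a}}\Big|
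\lesssim\begin{cases}\delta^2\rho^2&\text{in case \rm(Pow)},\\
\delta\rho^2&\text{in case {\rm(Log)}, }a=0,\\
K\delta\rho^2&\text{in case {\rm(Log)}, }a\ge1.\end{cases}
\]
\end{enumerate}
\end{proposition}

\begin{lemma}\label{energy}
Let $u=R(z)+g\in X$ satisfy \eqref{orth}, $\xi>\xi_*$ and $\e<\e_*$. Then
\begin{equation}\label{en1}
c\,\cE\le J(u)-\ell J(Q)+CU+C\sum_j\la g,Q_j\ra^2 .
\end{equation}
In case {\rm(Pow)} we have moreover
\begin{equation}\label{en2}
\frac12\cN\le J(u)-\ell J(Q)+W-\sum_{j,a}\frac{\la g,iT_aQ_j\ra^2}{2\mu_a}
+C\delta\rho^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $B(v,w)=F(v+w)-F(v)-f(v)\cdot w$. Proposition \ref{inter}(i) gives
\[
J(u)=\ell J(Q)-W+\tfrac12\mathcal Q+O\big(\delta(U+\e^2)\big),\qquad
\mathcal Q=\int|\nabla g|^2-2B(R,g).
\]
For $1\le M\le\xi/40$, take functions with $\sum_{j=0}^\ell\varphi_j^2=1$ and
$|\nabla\varphi_j|\lesssim1/M$, such that $\varphi_j=1$ on $B(p_j,M)$ and
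$\supp\varphi_j\subset B(p_j,2M)$ for $j\ge1$. Then
$|\nabla g|_2^2=\sum_j|\nabla(\varphi_jg)|_2^2+O(M^{-2}\e^2)$.

First let $M$ be a large constant. We claim that, with $o(1)\to0$ as
$\xi\to\infty$,
\begin{align*}
2B(R,g)&\le Df(Q_j)g\cdot g+o(1)|g|^2+C_M(|g|^{2+\sigma}+|g|^q)
&&\text{on }\supp\varphi_j,\ j\ge1,\\
2B(R,g)&\le-\tfrac12(|g|^2+\Phi)+C|g|^q&&\text{on }\supp\varphi_0 .
\end{align*}
The first line is Taylor's formula, since there $|Q_j|\ge c_M$ and
$R=Q_j+o(1)$. The second is clear in case (Pow), because $R$ is small there.
In case (Log), $B(v,w)=O(|w|^2)$ when $|v|+|w|=1$. Scaling then gives
\[
2B(v,w)=|w|^2\log(|v|+|w|)^2+O(|w|^2)\qquad\text{for all }v,w.
\]
Since $|R|\le\ell m$, this proves the second line where $m+|g|$ is below a small
constant. Elsewhere on $\supp\varphi_0$ we have $|g|\ge c$, and all terms are
$O(|g|^q)$.

Now apply \eqref{wein} to each $\varphi_jg$, $j\ge1$. Replacing $\varphi_jg$ by
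$g$ in the scalar products changes them by $O(\ee^{-M/2}\e)$. Fix $M$, and then
$\xi_*$ and $\e_*$, so that all errors are absorbed, using \eqref{GN}. As
$\Phi\le4M^2|g|^2$ on $B(p_j,2M)$, we get
$\mathcal Q\ge c\cE-C\sum_j\la g,Q_j\ra^2$. This proves \eqref{en1}.

In case (Pow), take instead $M=\xi/40$. Since $Df$ is locally H\"older
continuous, the same localization gives
\[
\mathcal Q=\sum_{j\ge1}\la\cL_j\varphi_jg,\varphi_jg\ra+\|\varphi_0g\|^2
+O(\delta\|g\|^2).
\]
Applying \eqref{wein} to $h-\sum_a\mu_a^{-1}\la h,iT_aQ\ra Z_a$ and using
\eqref{alg}, we find
\[
\la\cL h,h\ra\ge\sum_a\mu_a^{-1}\la h,iT_aQ\ra^2-C\sum_a\la h,iZ_a\ra^2 .
\]
Use this at each peak with $h=\varphi_jg$. Since $\|\varphi_0g\|^2\ge\cN$, we
obtain \eqref{en2}.
\end{proof}

\subsection{The reduced system}

\begin{proposition}\label{red}
Let $u$ be a decomposed solution with $J(u)\le\ell J(Q)$. Then
$\rho^2\lesssim U+\e^2$. There are locally Lipschitz functions
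$v(t)\in(\R^N)^\ell$ and $\omega(t)\in\R^\ell$, which vanish whenever $g(t)=0$,
such that $|v|+|\omega|\lesssim\rho$ and
\begin{gather}
c\rho^2\le J(u)-\ell J(Q)+C(U+|\omega|^2),\qquad
|u|_2^2=\ell|Q|_2^2+2\nu\sum_j\omega_j+O(\rho^{3/2}),\label{r1}\\
|\dot p-v|+|\dot\theta-\omega|\lesssim\rho^{1+\gamma},\label{r2}\\
\mu\dot v=\nabla_pW+O(K\delta\rho^2),\qquad
\nu\dot\omega_j=\sum_{k\ne j}\Psi_{jk}\sin(\theta_j-\theta_k)+\fr_j,\qquad
|\fr|\lesssim\delta\rho^2.\label{r3}
\end{gather}
In case {\rm(Pow)}, with $H=\frac\mu2|v|^2-\frac\nu2|\omega|^2-W$, we also have
\begin{equation}\label{r4}
|\fr|\lesssim\delta\cN+\delta^2\rho^2,\qquad
\tfrac12\cN\le J(u)-\ell J(Q)-H+C\delta\rho^2 .
\end{equation}
\end{proposition}

\begin{proof}
The first claim follows from \eqref{en1}. In particular $\rho$ is small and
$\rho^\gamma\lesssim\delta^2$. Fix $j,a$. Let
$A=\frac12(\chi_jT_a+T_a\chi_j)$, so that $iA$ is symmetric, and set
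\[
\Gamma(h)=\la h,iT_aQ_j\ra+\tfrac12\la h,iAh\ra,\qquad w=u-Q_j,\qquad
\Pi_{j,a}=\Gamma(w)-\Gamma(R-Q_j).
\]
The $H^1$ norm of $R-Q_j$ on $\supp\chi_j$ is $O(U^{3/4})$. Hence
$\Pi_{j,a}=\la g,iT_aQ_j\ra+O(\rho^2)$. Define $\omega_j=\Pi_{j,0}/\mu_0$ and
$v_{j,a}=\Pi_{j,a}/\mu$ for $a\ge1$. Then $\la g,Q_j\ra=\nu\omega_j+O(\rho^2)$.
Lemma \ref{energy} and the expansion of $|R+g|_2^2$ give \eqref{r1} and the
second part of \eqref{r4}.

Equation \eqref{nls} reads $\partial_tu=-i(\cL_jw-\cR_j)$. Differentiating
\eqref{orth} and using \eqref{alg}, we get
\[
\mu_a\dot z_{j,a}=\la w,iT_aQ_j\ra-\la\cR_j,Z_{j,a}\ra+O(\rho|\dot z|).
\]
Proposition \ref{inter}(ii) now gives $|\dot z|\lesssim\rho$ and \eqref{r2}.

Next we differentiate $\Pi_{j,a}$. The derivative of $\Gamma(R-Q_j)$ is
$O(|\dot z|U^{3/4})$. The only part of $\Gamma(w)$ which is not affine in $u$
is a localized mass or momentum. Its derivative is justified as usual by
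mollifying in $x$. For this one uses $f(u)\in L^\infty_{\rm loc}L^2_{\rm loc}$
in case (Log), and the Strichartz bound $\nabla u\in L^1_{\rm loc}L^q$ in case
(Pow) \cite[Chapter 4]{C}. With $\tilde f=f(u)-f(Q_j)$ we have
\[
\partial_tw=i(\Delta w+\tilde f)-\sum_{a'}\dot z_{j,a'}T_{a'}Q_j .
\]
Therefore
\[
\frac{\mathrm d}{\mathrm dt}\Gamma(w)=\la\Delta w+\tilde f,T_aQ_j+Aw\ra
+\sum_{a'}\dot z_{j,a'}\la w,i(T_a-A)T_{a'}Q_j\ra+O(\rho^3).
\]
The sum is $O(\rho^{2+\gamma})$, because $T_a-A$ vanishes on $B(p_j,\xi/20)$.
Since $\cL_jT_aQ_j=0$, we have
$\la\Delta w+\tilde f,T_aQ_j\ra=\la\cR_j,T_aQ_j\ra$. We also have the pointwise
identity
\[
\cR_j\cdot T_aQ_j+\tilde f\cdot T_aw=-\partial_a\big[B(Q_j,w)\big],
\]
where $\partial_0$ is read as $0$. It follows from the chain rule for $a\ge1$,
and from phase invariance for $a=0$. Multiplying it by $\chi_j$ and
integrating, we arrive at
\[
\dot\Pi_{j,a}=\int(1-\chi_j)\cR_j\cdot T_aQ_j+\la\Delta w,Aw\ra
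+\int\partial_a\chi_j\Big(B(Q_j,w)-\frac12\tilde f\cdot w\Big)+O(\rho^{2+\gamma}).
\]
Here $|B(Q_j,w)-\frac12\tilde f\cdot w|\lesssim|w|^2+|w|^q$. Indeed, this is
clear in case (Pow). In case (Log) the expression is homogeneous of degree two
in $(Q_j,w)$, and it is $O(|w|^2)$ when $|Q_j|=1$. After integration by parts,
every term of $\la\Delta w,Aw\ra$ contains a derivative of $\chi_j$. So the
second and third terms are $O(\xi^{-1}\cN+\delta^2\rho^2)$. Proposition
\ref{inter}(ii) gives \eqref{r3} and the first part of \eqref{r4}.
\end{proof}

\section{A priori estimates for coherent solutions}

Fix $\beta\in(0,\pi/2)$. From now on, constants may depend on $\beta$. We
choose $\xi_*$ and $\e_*$ so that $\delta\le\delta_*$, for a small constant
$\delta_*$. A solution decomposed on an interval $\cT$ is called
\emph{admissible} if $\osc\theta\le\beta$ on $\cT$ and one of the following
holds:
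\begin{itemize}
\item[(A1)] $\cT=[t_0,T]$ and $g(T)=0$;
\item[(A2)] $\cT=[t_0,\infty)$, $J(u)\le\ell J(Q)$, and $\xi\to\infty$,
$\e\to0$ as $t\to T:=\infty$.
\end{itemize}
Under (A1), Proposition \ref{inter}(i) and $W\ge U\cos\beta$ give
$J(u)-\ell J(Q)\le-cU(T)$. So Proposition \ref{red} applies in both cases, and
$v,\omega\to0$ as $t\to T$. Under (A1), \eqref{r1} also shows that
$U(T)\lesssim\rho(t)^2$. Hence
$|u|_2^2-\ell|Q|_2^2=O(U(T)^{3/4})=O(\rho(t)^{3/2})$. Under (A2) this difference
is zero. Thus \eqref{r1} yields
\begin{equation}\label{basic}
\rho^2\approx U+|\omega|^2,\qquad|\bar\omega|\lesssim\rho^{3/2}.
\end{equation}
Let $\Lambda(r)=r^{\kappa-1}\Psi(r)^{1/2}$. We translate time so that $1/t_0$
equals the initial value of $\Lambda(\xi)$. In particular $t_0$ is large. We
write $s=\log t$.

\subsection{The rate of separation}

\begin{proposition}\label{rate}
An admissible solution satisfies, on $\cT$,
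\[
\rho^2\approx U,\quad |\omega|\lesssim\frac\rho K,\quad
K\rho\approx\Lambda(\xi)\approx\frac1t,\quad
\xi=L(t)+O(L(t)^{1-\kappa}),\quad\delta\lesssim s^{-1/\kappa^2}.
\]
\end{proposition}

\begin{proof}
Let $S(p)=\sum_er_e(p)$, $V_1=v\cdot\nabla S(p)$ and
$V_2=(\theta-\bar\theta)\cdot\omega$. The map $x\mapsto x/|x|$ is monotone, so
for $e=(j,k)$
\[
\nabla r_e\cdot\nabla S=2+\sum_{l\ne j,k}\frac{p_j-p_k}{|p_j-p_k|}\cdot
\Big(\frac{p_j-p_l}{|p_j-p_l|}-\frac{p_k-p_l}{|p_k-p_l|}\Big)\ge2 .
\]
Also $|\nabla^2S|\lesssim1/\xi$. By \eqref{r2} and \eqref{r3},
\begin{align}
\dot V_1&\le-cKU+CK\delta\rho^2,\label{v1}\\
\dot V_2&\ge c\,\Xi-C(|\fr|+\rho^{2+\gamma}),\qquad
\Xi:=|\omega-\bar\omega|^2+\sum_e\Psi_e\theta_e^2 .\label{v2}
\end{align}

\textbf{Step 1.} We prove the first two estimates in case (Log), where
$K=\xi$. Since $|\dot K|\lesssim\rho$,
\begin{equation}\label{v3}
\frac{\mathrm d}{\mathrm dt}\frac{V_1}K\le-cU+C\delta\rho^2 .
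\end{equation}
Together with \eqref{basic} and \eqref{v2}, this shows that the derivative of
$V_1/K-V_2$ is at most $-c\rho^2$. Hence
\[
A_1(t):=\int_t^T\rho^2\lesssim\rho/K+|\omega| .
\]
On the other hand, integrating \eqref{r3} and \eqref{v3} gives
\[
|\omega|\lesssim\int_t^TU+\delta_*A_1\lesssim\rho/K+\delta_*A_1 .
\]
For small $\delta_*$ we get $|\omega|\lesssim\rho/K$. As $K$ is large,
\eqref{basic} gives $\rho^2\approx U$.

\textbf{Step 2.} In case (Pow) we have $K=1$, and it suffices to show
$|\omega|^2\lesssim U$. Suppose that $U(t_1)\le\eta\omega_*^2$, where
$\omega_*=|\omega(t_1)|$ and $\eta$ is small. Let $M=10\sqrt\ell$. Consider
$t\in[t_1,t_1+M/\omega_*]\cap\cT$, as long as $U\le\omega_*^2$ and
$|\omega-\omega(t_1)|\le\omega_*/4$. Then $\rho\lesssim\omega_*$ and
$|\dot U|\lesssim\omega_*U$. Therefore
\[
U\le\eta\ee^{CM}\omega_*^2,\qquad
|\omega-\omega(t_1)|\le CM(\eta\ee^{CM}+\delta_*)\omega_* .
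\]
For small $\eta$ and $\delta_*$, the two assumed bounds persist. In particular
$\omega$ does not vanish, so $t_1+M/\omega_*<T$. By \eqref{r2} and
\eqref{basic}, the derivative of $\theta-\bar\theta$ stays within $\omega_*/2$
of $\omega(t_1)$. Thus $\theta-\bar\theta$ moves by at least $M/2$. This
contradicts $|\theta-\bar\theta|\le\sqrt\ell\,\beta$.

\textbf{Step 3.} In both cases we now have $K\rho\approx\Lambda(\xi)$. Since
$-(\log\Lambda)'(r)\approx r^{\kappa-1}$ and $|\dot\xi|\lesssim\rho$,
\begin{equation}\label{lip}
\Big|\frac{\mathrm d}{\mathrm dt}\frac1{\Lambda(\xi)}\Big|\lesssim1 .
\end{equation}
Hence $\Lambda(\xi)\gtrsim1/t$. By \eqref{v1}, the derivative of $KV_1$ is at
most $-c\Lambda(\xi)^2$. So
\[
A_2(t):=\int_t^T\Lambda(\xi)^2\lesssim\Lambda(\xi(t)).
\]
This means $A_2^2\lesssim-\dot A_2$ and $A_2(t_0)\lesssim1/t_0$, whence
$A_2\lesssim1/t$.

Fix $t$ and let $\tau=c/\Lambda(\xi(t))$, with $c$ small. By \eqref{lip},
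$\Lambda(\xi)\approx1/\tau$ on $[t-\tau,t]\cap\cT$. We claim that
$\tau\gtrsim t$, and may assume $\tau<t/2$. If $t-\tau\ge t_0$, then
$1/\tau\lesssim A_2(t-\tau)\lesssim1/t$. Otherwise $\tau\approx t_0\ge t/2$.
Thus $\Lambda(\xi)\approx1/t$.

The definition of $L$ gives $\Lambda(L(t))\approx1/t$, and so
$|\xi-L|\lesssim L^{1-\kappa}$. Finally $\xi^\kappa\approx s$ and
$\e\lesssim1/t$, which gives the bound for $\delta$.
\end{proof}

\subsection{Convexity of the phases}

\begin{proposition}\label{phase}
An admissible solution satisfies
\[
\osc\theta(t)\le\osc\theta(t_0)+C(\log t_0)^{-1/4},\qquad t\in\cT .
\]
Under {\rm(A2)}, each $\theta_j(t)$ converges and
$\int_{t_0}^\infty t\,\Xi\rd t\lesssim1$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{err}
|\fr|\lesssim t^{-2}s^{-5/4}.
\end{equation}
In case (Log) this follows from $\delta\lesssim s^{-1/4}$ and
$\rho^2\approx t^{-2}s^{-1}$. In case (Pow), \eqref{r2} and \eqref{r3} give
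$|\dot H|\lesssim\delta\rho^3\lesssim t^{-3}s^{-1}$. Under (A1), the quantity
$J(u)-\ell J(Q)-H$ is $O(T^{-2}/\log T)$ at $t=T$, by Proposition
\ref{inter}(i). Under (A2) its limit is nonpositive. So it is at most
$Ct^{-2}s^{-1}$ on $\cT$. Then \eqref{r4} gives $\cN\lesssim t^{-2}s^{-1}$ and
$|\fr|\lesssim t^{-2}s^{-2}$.

Put $\vartheta(t)=\theta(t)+\int_t^T(\dot\theta-\omega)$. Then
$\dot\vartheta=\omega$, $|\vartheta-\theta|\lesssim t^{-\gamma}$,
$\osc\vartheta<\pi$, and
\[
\nu\ddot\vartheta_j=\sum_{l\ne j}\Psi_{jl}\sin(\vartheta_j-\vartheta_l)
+O(t^{-2}s^{-5/4}).
\]
For $1\le k\le\ell$ and a large constant $C_1$, consider
\[
Y_k^\pm(t)=\max_{\mathcal I\subset\{1,\dots,\ell\},\ |\mathcal I|=k}
\Big(\pm\sum_{j\in\mathcal I}\vartheta_j(t)+C_1s^{-1/4}\Big).
\]
Suppose that $\mathcal I$ attains the maximum at a time $t_1$. In the second
derivative of the bracket, the terms with $j,l\in\mathcal I$ cancel. Those with
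$j\in\mathcal I$ and $l\notin\mathcal I$ are nonnegative at $t_1$. Moreover
$\frac{\mathrm d^2}{\mathrm dt^2}s^{-1/4}\ge\frac14t^{-2}s^{-5/4}$. So the
bracket is convex near $t_1$. Thus $Y_k^\pm$ has a local supporting line at
every interior point of $\cT$, and it is convex.

Since $\omega\to0$ as $t\to T$, the slope of $Y_k^\pm$ has a nonpositive limit
there. Hence $Y_k^\pm$ is nonincreasing. The case $k=1$ gives the bound for
$\osc\theta$. Under (A2), each $Y_k^\pm$ converges, because
$Y_k^++Y_k^-\ge0$. So the ordered values of the $\vartheta_j$ converge. The set
of limit points of each $\vartheta_j$ is then finite and connected, so
$\theta_j$ converges.

Finally, \eqref{v2} and \eqref{err} give
$c\int_t^\infty\Xi\le-V_2(t)+Ct^{-1}s^{-5/4}$. By \eqref{r2},
$V_2=\frac12\frac{\mathrm d}{\mathrm dt}|\theta-\bar\theta|^2+O(t^{-1-\gamma})$.
A second integration yields $\int_{t_0}^\infty(t-t_0)\Xi\rd t\lesssim1$. Since
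$\Xi\lesssim t^{-2}$, the last claim follows.
\end{proof}

\section{Existence of clusters}

\begin{proof}[Proof of Theorem \ref{th1}]
Fix $\beta\in(\beta_0,\pi/2)$.

\textbf{Step 1.} We solve a boundary value problem on each finite time
interval. Let $u^z$ be the solution with $u^z(0)=R(z)$. Let $\mathcal O$ be the
set of $(T,z)\in[0,\infty)\times\R^{(N+1)\ell}$ such that $u^z$ is decomposed on
$[-T,0]$, with parameters equal to $z$ at time $0$ and with $\osc\theta<\beta$
throughout. Let $\mathcal G(T,z)$ denote the parameters at time $-T$. By the
$L^2$ continuity of the flow and of the decomposition, $\mathcal O$ is
relatively open and $\mathcal G$ is continuous. Moreover
$(0,z^0)\in\mathcal O$, and $\mathcal G(0,\cdot)$ is the identity.

Suppose that $\mathcal G(T,z)=z^0$. Then $u^z$ is admissible of type (A1), with
$t_0=1/\Lambda(\xi(p^0))$ after translating time. If $\xi_0$ is large,
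Propositions \ref{rate} and \ref{phase} give, on the whole interval,
\begin{equation}\label{strict}
\xi\ge2\xi_*,\qquad\e\le\e_*/2,\qquad\osc\theta\le(\beta_0+\beta)/2,\qquad
|\dot z|\le1 .
\end{equation}
Take a sequence in $\mathcal G^{-1}(z^0)$ with $T$ bounded. By \eqref{strict},
along a subsequence the points $(T,z)$ and the parameter curves converge. The
solutions converge in $L^2$, uniformly in time. The limit satisfies
\eqref{orth} and the first three bounds in \eqref{strict}, so it belongs to
$\mathcal O$. Thus $\mathcal G^{-1}(z^0)\cap\{T\le T_1\}$ is compact for every
$T_1$.

By the homotopy invariance of the Brouwer degree on varying domains,
\[
\deg\big(\mathcal G(T,\cdot),\{z:(T,z)\in\mathcal O\},z^0\big)=1
\qquad\text{for all }T\ge0 .
\]
Hence for each $T>t_0$ there is an admissible solution $u_T$ on $[t_0,T]$ whose
parameters at time $t_0$ are $z^0$.

\textbf{Step 2.} We let $T\to\infty$. The $u_T$ are bounded in $H^1$ on
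$[t_0,T]$. The local conservation of mass gives, for fixed $t_1>t_0$,
\[
\int_{|x|>2r}|u_T(t_0)|^2\le\int_{|x|>r}|u_T(t_1)|^2+\frac{Ct_1}r .
\]
At time $t_1$ the positions are bounded independently of $T$, and
$\|g\|\lesssim1/t_1$. Choosing first $t_1$ and then $r$ large, we see that the
mass of $u_T(t_0)$ is tight as $T\to\infty$. So, along a sequence,
$u_T(t_0)\to u_0$ strongly in $L^2$ and weakly in $H^1$.

The positive part of $F(u)$ is $O(|u|^q)$, and Fatou's lemma applies to the
negative part. Therefore $u_0\in X$ and $J(u_0)\le\ell J(Q)$. Let $u$ be the
solution with $u(t_0)=u_0$. Then $u_T(t)\to u(t)$ in $L^2$, and along a
subsequence the parameters converge locally uniformly. The limit satisfies
\eqref{orth}, \eqref{strict}, $z(t_0)=z^0$, $\e\lesssim1/t$ and
$\Lambda(\xi)\approx1/t$. Thus $u$ is a coherent cluster, and it is admissible
of type (A2) on all of $[t_0,\infty)$. Proposition \ref{rate} gives
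$\|g\|\lesssim1/t$. Since $t_0\ge\ee^{\xi(p^0)^\kappa/10}$, translating $t_0$ to
$0$ completes the proof.
\end{proof}

\section{Completion of the proofs of Theorems \ref{th2} and \ref{th3}}

\begin{proof}[Proof of Theorem \ref{th2}]
A coherent cluster is admissible of type (A2) on some half-line, for some
$\beta<\pi/2$. The assertions are unaffected by a translation of time.
Proposition \ref{rate} gives (i), and \eqref{r1} gives $J(u)\ge\ell J(Q)$ as
$t\to\infty$.

\textbf{Step 1.} We rescale the reduced system. Primes on functions of time
denote derivatives in $s\ge s_0:=\log t_0$. With $h=L'$, we have
\[
h\approx1/K,\qquad h/L\approx1/s,\qquad|h'|\lesssim h/s .
\]
For $r\ge L-Ch$, the formulas for $\Psi$ and $L$ give
\[
\frac{t^2}{h^2}\big(\Psi(r)+h|\Psi'(r)|\big)\lesssim\ee^{-c(r-L)/h},\qquad
h\Psi'(r)=-2\Psi(r)\Big(1+O\Big(\frac{1+|r-L|/h}s\Big)\Big).
\]
Define
\[
b=\frac pL,\qquad\hat v=\frac{tv}h,\qquad y=\hat v-b,\qquad
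\lambda_e=-\frac{t^2\Psi'(r_e(p))\cos\theta_e}{\mu h}\ge0,\qquad
G=\frac{t^2W}{\mu h^2}.
\]
By Proposition \ref{rate}, $\hat v$, $\lambda_e$ and $G$ are bounded. Since
$|p'|\lesssim h$, we have $|b|\le|b(s_0)|+C$. Below, the constants may also
depend on an upper bound for $|b(s_0)|$. The preceding estimates imply
\begin{equation}\label{compl}
r_e(b)\ge1-\frac Cs,\qquad\lambda_e|r_e(b)-1|\lesssim\frac1s,\qquad
\sum_e\lambda_e=2G+O\Big(\frac1s\Big).
\end{equation}
Equations \eqref{r2} and \eqref{r3} become
\begin{equation}\label{resc}
b'=\frac hLy+O(t^{-\gamma}),\qquad
\hat v'=\hat v-\sum_e\lambda_e\nabla r_e(b)+O(s^{-1/4}).
\end{equation}

\textbf{Step 2.} We show that $I(b)$ is almost decreasing. Using
$\nabla r_e(b)\cdot b=r_e(b)$ and \eqref{compl}, we find
\[
G'=2G-\sum_e\lambda_e\nabla r_e(b)\cdot\hat v+\Theta+O(1/s)
=-\sum_e\lambda_e\nabla r_e(b)\cdot y+\Theta+O(1/s),
\]
where $\Theta=-\frac{t^2}{\mu h^2}\sum_e\Psi_e\theta_e'\sin\theta_e$. In case
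(Log), $|\theta'|\lesssim t\rho/K+t^{-\gamma}\lesssim1/s$, so
$|\Theta|\lesssim1/s$. In case (Pow), $t^2\Psi_e\lesssim1$ gives
$|\Theta|\lesssim t^2\Xi+t^{-\gamma}$, so $\int|\Theta|\rd s\lesssim1$ by
Proposition \ref{phase}. In both cases
$\int_s^\infty|\Theta(\tau)|\tau^{-1}\rd\tau\lesssim1/s$.

By \eqref{resc}, $y'=y+b-\sum_e\lambda_e\nabla r_e(b)+O(s^{-1/4})$. Hence
\[
\big(\tfrac12|y|^2-G\big)'=|y|^2+b\cdot y-\Theta+O(s^{-1/4}|y|+s^{-1}).
\]
Also $I(b)'=(h/L)\,b\cdot y+O(t^{-\gamma})$. Combining these, we obtain
\[
\Big(I(b)-\frac hL\big(\tfrac12|y|^2-G\big)\Big)'
\le-c\frac{|y|^2}s+C\frac{|\Theta|}s+Cs^{-3/2}.
\]
Therefore, for $s_0\le s_1\le s_2$,
\begin{equation}\label{mono}
I(b(s_2))+c\int_{s_1}^{s_2}|y|^2\frac{\mathrm ds}s\le I(b(s_1))+Cs_1^{-1/2}.
\end{equation}
In particular $I(b(s))$ has a limit $I_\infty$.

\textbf{Step 3.} We prove that $b$ converges. Set
$\tilde\lambda_e(s)=\int_s^\infty\ee^{s-\tau}\lambda_e(\tau)\rd\tau$. Since
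$\hat v$ is bounded, we may integrate its equation from $+\infty$. Using
$|b(\tau)-b(s)|\lesssim(\tau-s)/s$ and \eqref{compl}, we get
\begin{equation}\label{almost}
b-\sum_e\tilde\lambda_e\nabla r_e(b)=-y+O(s^{-1/4}),\qquad
\tilde\lambda_e|r_e(b)-1|\lesssim1/s .
\end{equation}
Consider the function
\[
\mathcal F(b,\lambda,\zeta)=I(b)-\sum_e\lambda_e\big(r_e(b)-1-\zeta_e^2\big),
\]
which is real analytic on $\{\xi(b)>0\}$. We evaluate it at
$(b,\tilde\lambda,\zeta)$, where $\zeta_e=((r_e(b)-1)^+)^{1/2}$. These points
stay in a compact subset of the domain. With $Y=|y|+s^{-1/4}$, \eqref{compl} and
\eqref{almost} give
\[
\mathcal F=I(b)+O(1/s),\qquad|\nabla\mathcal F|\lesssim Y .
\]
The \L ojasiewicz inequality \cite{Lo} and a finite covering provide
$\eta\in[\frac12,1)$ such that
$|\mathcal F-I_\infty|^\eta\le C|\nabla\mathcal F|$ at all points of this compact
set where $\mathcal F$ is close to $I_\infty$. In the rest of this step $s$ is
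large, and constants may depend on $u$.

Let $A_3(s)=\int_s^\infty Y(\tau)^2\tau^{-1}\rd\tau>0$. By \eqref{mono},
\[
A_3\lesssim|I(b)-I_\infty|+s^{-1/2}\lesssim Y^{1/\eta}.
\]
Thus
\[
-(A_3^{1-\eta})'=(1-\eta)A_3^{-\eta}\,Y^2/s\gtrsim Y/s .
\]
So $Y/s$ is integrable. By \eqref{resc}, $b(s)$ converges to some $b^\infty$,
and $b^\infty\in\mathcal P$ by \eqref{compl}.

\textbf{Step 4.} The phases converge by Proposition \ref{phase}. If
$\theta_e^\infty\ne0$, the same proposition gives $\int t\Psi_e\rd t<\infty$.
Since $\lambda_e\lesssim st^2\Psi_e+1/s$, both $\lambda_e/s$ and
$\tilde\lambda_e/s$ are then integrable in $s$. So is $|y|/s$. Hence there is a
sequence $s\to\infty$ along which $y\to0$, all $\tilde\lambda_e$ converge, and
$\tilde\lambda_e\to0$ whenever $\theta_e^\infty\ne0$. Passing to the limit in
\eqref{almost} gives \eqref{bal} for $b^\infty$. This proves (ii) and (iii).
\end{proof}

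\begin{proof}[Proof of Theorem \ref{th3}]
Let $\mathcal K$ be the $O(N)$-orbit of the given local minimizer, or the set of
global minimizers. It is compact, and $I$ has a constant value $I_0$ on it. For
some $r>0$, we have $I(b)>I_0$ whenever $b\in\mathcal P$ and
$0<\operatorname{dist}(b,\mathcal K)\le r$. Take $b^0\in\mathcal K$. By scaling,
$\xi(b^0)=1$.

Consider the cluster constructed in Section 4 with $\theta^0=0$ and
$p^0=Mb^0$, and let $M\to\infty$. Then $s_0\to\infty$, and $b(s_0)\to b^0$ by
Proposition \ref{rate}. By \eqref{compl} and \eqref{mono}, uniformly for
$s\ge s_0$,
\[
\xi(b(s))\ge1-o(1),\qquad I(b(s))\le I_0+o(1).
\]
By compactness, for large $M$ the curve $b(s)$ never reaches distance $r$ from
$\mathcal K$. Its limit $b^\infty$ is therefore a balanced packing within
distance $r$ of $\mathcal K$, and $I_0\le I(b^\infty)\le I_0+o(1)$.

Each balanced packing $b$ gives a critical point of $\mathcal F$ with value
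$I(b)$, and its multipliers satisfy $\sum_e\lambda_e=|b|^2$. For bounded $b$,
these critical points lie in a compact set. By the \L ojasiewicz inequality,
they have only finitely many values. Hence $I(b^\infty)=I_0$ for large $M$, that
is, $b^\infty\in\mathcal K$. The $O(N)$ invariance of \eqref{nls} gives the whole
orbit of $b^\infty$.
\end{proof}

\section{Appendix}

Let $\Omega_j=\{x:|x-p_j|=D(x)\}$ be the Voronoi cell of $p_j$, and let $n(x)$
be the second largest of the numbers $|Q_j(x)|$. On $\Omega_k$ we have
$|Q_k|=m$, $|Q_j|\le n$ for $j\ne k$, and $|u-Q_k|\lesssim|g|+n$. Note that
$\supp\chi_j\subset\Omega_j$.

\subsection{Proof of Proposition \ref{inter} in case (Log)}

Here $m=\ee^{-D^2/2}$ and $U\approx\xi\ee^{-\xi^2/4}$. If $r=|p_j-p_k|$ and
$y=x-(p_j+p_k)/2$, then $|Q_j||Q_k|=\ee^{-r^2/4-|y|^2}$. Thus, for $j\ne k$ and
$d=0,1,2$,
\begin{equation}\label{a1}
\int(1+|x-p_j|)^d|Q_j||Q_k|+\int(1+D)^dmn\lesssim\xi^{d-1}U .
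\end{equation}
Put $D_j=\log(m^2/|Q_j|^2)=|x-p_j|^2-D^2$, which vanishes on $\Omega_j$. Since
$|x-p_j|\le D+\sqrt{D_j}$,
\begin{equation}\label{a2}
(1+|x-p_j|)^d(1+D_j)|Q_j|\lesssim(1+D)^d\sqrt{mn}
\qquad\text{outside }\Omega_j,\quad d=0,1 .
\end{equation}
We claim that, for $j\ne k$,
\begin{equation}\label{a3}
\int_{\Omega_k}D_j|Q_j||Q_k|=\Psi_{jk}+O(U/\xi),\qquad
\int_{\Omega_k}(x-p_j)D_j|Q_j||Q_k|=\nabla_{p_j}\Psi_{jk}+O(U).
\end{equation}
Let $y_1$ be the component of $y$ along $p_k-p_j$. Then
$\Omega_k\subset\{y_1\ge0\}$, and $D_j=2ry_1$ on $\Omega_k$. Over the whole
half-space, with $2ry_1$ in place of $D_j$, the two integrals equal $\Psi(r)$
and
\[
\tfrac12(p_k-p_j)\Psi(r)+O(\Psi(r))=\nabla_{p_j}\Psi_{jk}+O(U).
\]
On the part of the half-space outside $\Omega_k$, we have
$|Q_j|\le|Q_k|\le|Q_l|$ for some $l\ne k$. As $2ry_1=\log(|Q_k|^2/|Q_j|^2)$, the
integrands there are $O((1+|x-p_k|)^d|Q_k||Q_l|)$, with $d=0$ and $d=1$
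respectively. So \eqref{a1} proves \eqref{a3}.

(i) We have
\[
J'(R)=\sum_jf(Q_j)-f(R)=-\sum_jD_jQ_j-R\log\frac{|R|^2}{m^2}
=-\sum_jD_jQ_j+O(n).
\]
By \eqref{a1} and \eqref{a2}, $|J'(R)|_2^2\lesssim U/\xi$. On $\Omega_k$ we get
$J'(R)\cdot R=-\sum_{j\ne k}D_jQ_j\cdot Q_k+O(mn)$. Hence
$\la J'(R),R\ra=-2W+O(U/\xi)$ by \eqref{a3}. It remains to note that
$2J(R)=\la J'(R),R\ra+|R|_2^2$, $2J(Q)=|Q|_2^2$ and
$|R|_2^2=\ell|Q|_2^2+O(U/\xi)$.

(ii) With $w=u-Q_j$, we have
\[
\cR_j=u\log\frac{|u|^2}{|Q_j|^2}-2Q_j\operatorname{Re}\frac w{Q_j},\qquad
|\cR_j|\lesssim|w|\log\Big(1+\frac{|w|}{|Q_j|}\Big).
\]
Let $\phi=|g|\log(1+|g|/m)$. Then
\begin{equation}\label{a4}
m\phi\le|g|^2,\qquad(1+D)m\phi\lesssim|g|^2+\Phi .
\end{equation}
For the second bound, write $D^2=2\log(1+|g|/m)+\log((m+|g|)^{-2})$ and use
$m\log^2(1+|g|/m)\lesssim|g|$.

Set $d=0$ if $a=0$, and $d=1$ otherwise. Then
$|T_aQ_j|\le(1+|x-p_j|)^d|Q_j|$, and
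\begin{equation}\label{a5}
(1+|x-p_j|)^d|Q_j||\cR_j|\lesssim(1+D)^d(m\phi+n^2)\qquad\text{on }\Omega_j .
\end{equation}
On $\Omega_k$, $k\ne j$, we have $\cR_j=D_ju+\cR_k+O(m+|g|)$ and
$|\cR_k|\lesssim\phi+n$. So by \eqref{a2}, on this cell,
\begin{equation}\label{a6}
(1+|x-p_j|)^d|Q_j||\cR_j-D_jQ_k|
\lesssim(1+D)^d\sqrt{mn}\,(|g|+n+\phi)+(1+|x-p_j|)^d|Q_j||Q_k| .
\end{equation}
By \eqref{a3}, and since $T_aQ_j=(x-p_j)_aQ_j$ for $a\ge1$,
\[
\sum_{k\ne j}\int_{\Omega_k}D_jQ_k\cdot T_aQ_j
=\frac{\partial W}{\partial z_{j,a}}+O(\xi^{d-1}U).
\]
By \eqref{a1}, the terms without $\phi$ in \eqref{a5} and \eqref{a6} contribute
$O(\xi^{d-1}U+\xi^{d-1/2}U^{1/2}\e)$. This is $O(\xi^d\delta\rho^2)$. For $d=1$,
the terms with $\phi$ contribute $O(\cE)$ by \eqref{a4}. This settles the case
$a\ge1$. Since $|Z_{j,a}|\le(1+|x-p_j|)|Q_j|$ for every $a$, the same bounds give
$\int|\cR_j||Z_{j,a}|\lesssim\xi U+\cE\lesssim\rho^{3/2}$.

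For $d=0$, the factor $1-\chi_j$ restricts \eqref{a5} to $\{D\ge\xi/20\}$. Also
$\sqrt{n/m}\le\ee^{-\xi}$ where $D<\xi/20$. By \eqref{a4}, it remains to prove
\[
\int_{D\ge\xi/20}|g|^2\lesssim\delta\cE .
\]
Let $\tau=\e^{1/2}+\ee^{-\xi}$, so that $m\le\tau$ in this region. Where
$|g|\le\tau$, we have $|g|^2\lesssim\Phi/|\log\tau|\lesssim\delta\Phi$. The
integral over $\{|g|>\tau\}$ is at most
$\tau^{-\sigma}\int|g|^{2+\sigma}\lesssim\e^{\sigma/2}\|g\|^2$, by
\eqref{GN}. \qed

\subsection{Proof of Proposition \ref{inter} in case (Pow)}

Let $f_0(u)=|u|^{q-2}u$ and $F_0(u)=|u|^q/q$. Then
\[
W=\sum_{j<k}\la f_0(Q_k),Q_j\ra,\qquad
\frac{\partial W}{\partial z_{j,a}}=\sum_{k\ne j}\la f_0(Q_k),T_aQ_j\ra .
\]
From $Q\lesssim\ee^{-|x|}$ we get $n\lesssim\ee^{-\xi/2}$, and
$\int mn^{1-\tau}\le C_\tau\ee^{-(1-2\tau)\xi}$ for each small $\tau>0$. Hence
\begin{equation}\label{b1}
\int m^{2\sigma}n^2\lesssim\int mn^{1+\sigma}\lesssim U^{1+\gamma}.
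\end{equation}

(i) Expanding about $Q_k$ on each $\Omega_k$, we find
$|J'(R)|=|f_0(R)-\sum_jf_0(Q_j)|\lesssim m^\sigma n$ and
\[
F_0(R)-\sum_jF_0(Q_j)=\sum_{j\ne k}f_0(Q_k)\cdot Q_j+O(mn^{1+\sigma}).
\]
Moreover $\frac12\|R\|^2=\frac\ell2\|Q\|^2+W$ by the equation for $Q$. So (i)
follows from \eqref{b1}.

(ii) The function $\cR_j$ is unchanged if $f$ is replaced by $f_0$. Also
$|T_aQ_j|\lesssim|Q_j|$. With $w=u-Q_j$, Taylor's formula gives
\[
|Q_j||\cR_j|\lesssim|Q_j|^\sigma(|w|^2+|w|^q).
\]
On $\Omega_j\cap\supp(1-\chi_j)$ we have $|Q_j|\lesssim\ee^{-\xi/20}$ and
$|w|\lesssim|g|+n$. So this set contributes $O(U^\gamma\rho^2)$. On $\Omega_j$ we
also have $|f_0(Q_k)||Q_j|\lesssim mn^{1+\sigma}$ for $k\ne j$. On $\Omega_k$,
$k\ne j$, expanding $f_0(u)$ about $Q_k$ gives
\[
|Q_j|\Big|\cR_j-\sum_{l\ne j}f_0(Q_l)\Big|
\lesssim m^\sigma n|g|+mn^{1+\sigma}+|g|^q .
\]
By \eqref{b1} and \eqref{GN}, the total error is
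$O((U^{\gamma/2}+\e^\sigma)\rho^2)=O(\delta^2\rho^2)$.

Finally, $|Z_{j,a}|\le C_\tau|Q_j|^{1-\tau}$. On $\Omega_j$ we have
$|\cR_j|\lesssim n^{1+\sigma}+|g|^{1+\sigma}+|g|^{q-1}$. Elsewhere we have
$|\cR_j|\lesssim m+n^\sigma|g|+|g|^{q-1}$ and $|Q_j|\le n$. H\"older's inequality
and the bounds preceding \eqref{b1} give
$\int|\cR_j||Z_{j,a}|\lesssim\rho^{1+\gamma}$. \qed

\end{document}
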